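\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\def\eps{\varepsilon}
\def\e{\mathrm e}
\def\im{\mathrm i}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\1{{\mathsf 1}}
\def\di{\mathrm d}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\LL{\mathcal L}

\begin{document}

\title[Almost Lipschitz equicontinuity at weak disorder]{Almost Lipschitz
equicontinuity of the integrated density of states at weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

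\begin{abstract}
At regular energies of $H_o$, the integrated density of states of
$H_o+\lambda V$ on $\ell^2(\Z^d)$ is shown to be H\"older continuous of every
order less than $1$, uniformly in the disorder strength $\lambda$. This was
previously known for orders less than $2/3$. At these energies the constant
$1/\lambda$ of the Wegner estimate is replaced by one which grows more slowly
than any power of $1/\lambda$. The hopping term is assumed to have a H\"older
continuous symbol, and the i.i.d.\ potentials a centered bounded density with
mild decay.
\end{abstract}
\maketitle

\section{Introduction}

We study random operators on $\ell^2(\Z^d)$, $d\ge1$, of the form
\begin{equation*}
  H_\omega \ = \ H_o+\lambda V_\omega \; , \qquad \lambda>0 \; ,
\end{equation*}
under two standing assumptions.
\begin{enumerate}
\item $V_\omega$ multiplies by independent random variables $\omega(x)$ with a
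common bounded density $\rho$, of mean zero and finite variance.
\item $H_o$ is translation invariant, and its symbol $\eps:T^d\to\R$ is
H\"older continuous of some order $\gamma\in(0,1)$. Every self-adjoint hopping
term of finite range qualifies.
\end{enumerate}
The density of states measure gives an interval $I$ the mass
\begin{equation*}
  N_\lambda(I) \ = \ \E\,\ip{\delta_0}{\1_I(H_\omega)\delta_0} \; ,
\end{equation*}
and the integrated density of states is $N_\lambda(E)=N_\lambda((-\infty,E))$.
We write $N_o$ for the corresponding objects of $H_o$.

The estimate of Wegner \cite{Wegner},
\begin{equation}\label{eq:Wegner}
  N_\lambda(I) \ \le \ \norm{\rho}_\infty\,|I|/\lambda \; ,
\end{equation}
ignores the hopping term and deteriorates as $\lambda\to0$. One expects much
better at a \emph{regular point}, that is, an energy $E$ for which
\begin{equation*}
  N_o(E+\delta)-N_o(E-\delta) \ \le \ \Gamma\,\delta
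  \quad\text{for all }\delta>0 \; .
\end{equation*}
At such points Schenker \cite{Schenker} proved the equicontinuity bound
\begin{equation}\label{eq:equi}
  N_\lambda(E+\delta)-N_\lambda(E-\delta) \ \le \ C_\beta\,\delta^\beta
  \quad\text{for all }\lambda,\delta>0 \; ,
\end{equation}
with $\beta=1/2$ for compactly supported $\rho$. Related bounds appear in
refs.~\cite{CHK,HKS}. Fischer and Hasler \cite{FH} recently obtained every
$\beta<2/3$ for centered $\rho$ with moments of all orders, which is the best
exponent we know of. It is conjectured in refs.~\cite{Schenker,HKS} that the
density of states stays bounded as $\lambda\to0$ where $N_o$ is smooth, as it
does for Cauchy disorder \cite{Lloyd}.

Our main result is the conjectured Lipschitz bound up to a factor smaller than
any power. Let
\begin{equation*}
  \LL(t) \ = \ \exp\sqrt{\log(20+t^{-1})\,\log\log(20+t^{-1})} \; ,
\end{equation*}
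so that $\LL(t)^C=t^{-o(1)}$ as $t\to0$, for each $C$. We use the tail
condition
\begin{equation}\label{eq:tail}
  \sup_{s\in\R}\,|s|^3\rho(s) \ < \ \infty \; ,
\end{equation}
which covers the Gaussian and every bounded density of compact support.

\begin{thm}\label{thm:main}
Suppose \eq{eq:tail} holds and $E$ is a regular point. Then there is
$C=C(\rho,\eps,\Gamma)<\infty$ such that
\begin{equation*}
  N_\lambda(E+\delta)-N_\lambda(E-\delta) \ \le \
  \delta\,\min\{\LL(\lambda),\LL(\delta)\}^C
\end{equation*}
for all $\lambda,\delta>0$.
\end{thm}

The first entry of the minimum gives a Wegner estimate with constant
$\lambda^{-o(1)}$. The second gives the following.

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm:main}, \eq{eq:equi} holds for every
$\beta<1$.
\end{cor}

The same holds where $N_o$ is less regular. Following ref.~\cite{Schenker},
call $E$ a \emph{point of order} $\alpha\in(0,1]$ if
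$N_o(E+\delta)-N_o(E-\delta)\le\Gamma\delta^\alpha$ for all $\delta>0$. For
$\alpha<1$ the exponents of refs.~\cite{Schenker,FH} are at most
$\alpha/(1+\alpha)$.

\begin{thm}\label{thm:alpha}
Let $E$ be a point of order $\alpha\in(0,1]$.
\begin{enumerate}
\item[(a)] If \eq{eq:tail} holds, there is $C=C(\rho,\eps,\Gamma,\alpha)$ such
that for all $\lambda,\delta>0$
\begin{equation*}
  N_\lambda(E+\delta)-N_\lambda(E-\delta) \ \le \
  \delta^\alpha\,\min\{\LL(\lambda),\LL(\delta)\}^C \; .
\end{equation*}
\item[(b)] If instead $\rho$ has moments of all orders, then \eq{eq:equi}
holds for every $\beta<\alpha$.
\end{enumerate}
\end{thm}

No exponent above $\alpha$ is possible in general, since \eq{eq:equi} passes to
the limit $\lambda\to0$. Behind these theorems is a bound valid at all
energies. Put
\begin{equation*}
  g(E,\eta)=\int\frac{\di N_o(t)}{|t-E|+\eta} \; ,\qquad
  \eta_\lambda(E)=\min\{\eta\ge\lambda^2:\ \lambda^2g(E,\eta)\le\eta\} \; .
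\end{equation*}
The number $\eta_\lambda(E)$ plays the part of the self-consistent level width.

\begin{thm}\label{thm:dos}
If \eq{eq:tail} holds, there is $C=C(\rho,\eps)$ such that
\begin{equation*}
  \frac{N_\lambda(I)}{|I|} \ \le \ \LL(\lambda)^C\,
  \frac{\eta_\lambda(E)}{\lambda^2}
  \ \le \ \LL(\lambda)^C\left(1+g(E,\lambda^2)\right)
\end{equation*}
for all $\lambda>0$, $E\in\R$ and intervals
$I\subset[E-\eta_\lambda(E),E+\eta_\lambda(E)]$.
\end{thm}

For example, with $H_o$ the discrete Laplacian, the density of states is at
most $\lambda^{-o(1)}$ on the whole real line if $d\ge2$, and at most
$\lambda^{-2/3-o(1)}$ if $d=1$.

The exponent $2/3$ marks a natural barrier. Perturbation theory around $H_o$
resolves intervals of length $\delta\gtrsim\lambda^2$. For shorter intervals,
monotonicity and \eq{eq:Wegner} give only $\min\{\lambda^2,\delta/\lambda\}$,
which equals $\delta^{2/3}$ at $\delta=\lambda^3$. For the Laplacian with
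Gaussian disorder in $d\ge2$, Black, Drogin and Hern\'andez \cite{BDH2} control
the resolvent down to a scale $\lambda^{2+\kappa_d}$ with $\kappa_d>0$, by
showing that its rows are spread over many sites. We need all scales, in models
which may well be localized.

The idea of the proof is that the spreading need not be established, because it
follows from the failure of the bound we want. Restricted to a cube of
$n=\lambda^{-C}$ sites, the eigenfunctions near $E$ lie in a thin ellipsoid.
Suppose the density of states exceeds by a large factor $Z$ the value suggested
by the size of this ellipsoid. A Wegner estimate for extended vectors (Lemma
\ref{lem:avg}) then lets us replace the ellipsoid by one which contains only
spread out vectors. This validates the self-consistent equation on a scale
smaller by a factor $K$, a small power of $Z$. We then freeze the potential at
all but roughly one site in $K$, and find the same anomaly on the remaining
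sites, with $Z$ reduced only by a power of $\log n$. The sites run out after
$\log n/\log K$ repetitions, and this bounds $Z$.

Several ingredients come from elsewhere. The concentration of eigenfunctions
near the energy shell goes back to ref.~\cite{SSW}, and its derivation from
matrix concentration to ref.~\cite{BDH1}. The control of the self-consistent
equation by $\ell^4$ norms of rows is from ref.~\cite{BDH2}. Our use of the
Ward identity is familiar from the matrix Dyson equation \cite{AEK}. The square
root gain in Lemma \ref{lem:avg} is that of the finite size scaling argument of
ref.~\cite{CCFS}, and induction by random restriction is standard for Boolean
functions, e.g., ref.~\cite{Kane}. Schur elimination of frozen sites,
artificial damping and $\ell^4$ bounds also appear in the recent preprint
\cite{OpenAI} on absolutely continuous spectrum for uniform disorder in
$d\ge3$. There the $\ell^4$ bounds are carried from scale to scale using the
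geometry of the lattice.

\medskip
\noindent{\bf Remarks:} (i) We do not remove the factor $\LL^C$, so the
conjectured endpoint $\beta=1$ is not proved here. (ii)
Refs.~\cite{Schenker,FH} allow any bounded symbol. We use H\"older continuity
only to pass to cubes of polynomial size. (iii) A nonzero mean of $\rho$ merely
shifts the energy by $O(\lambda)$, which is harmless if the hypothesis on $N_o$
holds uniformly near $E$. (iv) Theorems \ref{thm:main} and \ref{thm:dos} need
some pointwise decay of $\rho$: for $H_o=0$ every $E\ne0$ is regular, while the
density of states is $\lambda^{-1}\rho(E/\lambda)$.

\section{Spectral averaging, null ensembles, and dilution}\label{sec:null}

This section concerns finite matrices, and its constants $C,c$ depend only on
$\rho$. Functions on a finite set $\Lambda$ are identified with diagonal
matrices when convenient. We write $|f|_p$ for the $\ell^p$ norm, $|f|=|f|_2$,
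and $\pi_y=\delta_y\delta_y^*$. The operator norm is $\norm{\cdot}$, and
$\norm{X}_{L^q}=(\E\norm{X}^q)^{1/q}$. For $\Pi>0$ and $Y\subset\Lambda$, the
variational formula for the inverse gives
\begin{equation}\label{eq:compress}
  \ip{\phi_Y}{(\Pi_{YY})^{-1}\phi_Y} \ \le \ \ip{\phi}{\Pi^{-1}\phi} \; .
\end{equation}

We use three known facts. The first is spectral averaging: for bounded
self-adjoint $H$ and bounded $B\ge0$,
\begin{equation}\label{eq:specavg}
  \int_\R B^{1/2}\,\1_I(H+tB)\,B^{1/2}\,\di t \ \le \ |I| \; .
\end{equation}
(For $\Im z>0$, the function $t\mapsto\Im B^{1/2}(H+tB-z)^{-1}B^{1/2}$ is
harmonic and nonnegative for $\Im t\le0$, and at most $1/|\Im t|$. So its
integral over $\R$ is at most $\pi$, and Stone's formula applies.)

The second is the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}, in
integrated form. Let $X_y$ be independent centered matrices with at most $n$
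rows and columns. If $\norm{X_y}\le R$, and both $\sum\E X_yX_y^*$ and
$\sum\E X_y^*X_y$ have norm at most $\sigma^2$, then
\begin{equation}\label{eq:Bern}
  \norm{\textstyle\sum_yX_y}_{L^q} \ \le \ C(\sqrt q\,\sigma+qR) \; ,
  \qquad q\ge\log(3n) \; .
\end{equation}
In particular, for fixed matrices $B_y$ and independent centered scalars
$\xi_y$ bounded by a constant,
\begin{equation}\label{eq:Khin}
  \norm{\textstyle\sum_y\xi_yB_y}_{L^q} \ \le \
  Cq\max\{\norm{\sum_yB_yB_y^*},\norm{\sum_yB_y^*B_y}\}^{1/2} \; .
\end{equation}

The third is \cite[Theorem 6.7]{BLM}. If $F$ is a real function of independent
variables $v_z$, and $\sum_z(F-\inf_{v_z}F)^2\le\sigma^2$ everywhere, then
\begin{equation}\label{eq:BLM}
  \Pr(F>\E F+t) \ \le \ \e^{-t^2/2\sigma^2} \; ,\qquad t>0 \; .
\end{equation}

\subsection{A Wegner estimate for extended vectors}

\begin{lem}\label{lem:avg}
There are $p_0\in(0,\frac12]$, $C_0<\infty$ and a compactly supported
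probability density $\rho_1\le\rho/p_0$ with the following property. Let
$H=H_1+\lambda\sum_{y\in Y}\omega_y\pi_y$, where $H_1$ is a Hermitian matrix
and the $\omega_y$ are independent with density $\rho_1$. Then for every $f$
supported in $Y$ and every interval $I$,
\begin{equation*}
  \E\ip{f}{\1_I(H)f} \ \le \ C_0\,\lambda^{-1}|I|\,|f|_{4/3}^2 \; .
\end{equation*}
\end{lem}

\begin{proof}
Since $\rho$ need not be smooth, we first write part of it as an average of
spectral measures, by the classical relation between spectral averaging and the
spectral shift function \cite{BS}. Let $\xi$ be the restriction of
$\rho/\norm{\rho}_\infty$ to a bounded interval, chosen so that $m=\int\xi>0$.
Define $F$ by
\begin{equation*}
  1+mF(z) \ = \ \exp\int\frac{\xi(s)}{s-z}\,\di s \; .
\end{equation*}
As $0\le\xi\le1$, we have $\Im F>0$ for $\Im z>0$. Also $F$ is analytic at
infinity, real for large real $z$, and $F(z)\sim-1/z$. Hence
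$F(z)=\ip{e}{(J-z)^{-1}e}$ for a bounded self-adjoint operator $J$ and a unit
vector $e$. The spectral measure $\mu_\tau$ of $J+\tau ee^*$ at $e$ has Borel
transform $F/(1+\tau F)$, whose integral over $\tau\in[0,m]$ is $\log(1+mF)$.
Thus $\int_0^m\mu_\tau\,\di\tau=\xi(s)\,\di s$. Set
\begin{equation*}
  \mathsf p(\tau)=\tfrac2m\sin^2(\pi\tau/m)\1_{[0,m]}(\tau) \; ,\qquad
  \rho_1(s)\,\di s=\int\mu_\tau\,\mathsf p(\tau)\,\di\tau \; .
\end{equation*}
Then $\rho_1\le2\xi/m$, so we may take $p_0=m\norm{\rho}_\infty/2$.

Attach a tensor factor carrying a copy $(J_y,e_y)$ of $(J,e)$ to each $y\in Y$,
and let
\begin{equation*}
  \mathbf H(\tau)=H_1\otimes\1+\lambda\sum_y\pi_y\otimes(J_y+\tau_ye_ye_y^*)
  \; ,\qquad \mathbf f=f\otimes\bigotimes_ye_y \; .
\end{equation*}
The operators $J_y+\tau_ye_ye_y^*$ commute, so by the spectral theorem
\begin{equation*}
  \E\ip{f}{\1_I(H)f}=\int\ip{\mathbf f}{\1_I(\mathbf H(\tau))\mathbf f}\,
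  \mathsf P(\tau)\,\di\tau \; ,\qquad
  \mathsf P(\tau)=\prod_y\mathsf p(\tau_y) \; .
\end{equation*}
Let $a\in\R^Y$ be the unit vector with $a_y$ proportional to $|f(y)|^{2/3}$.
Then $\mathbf H(\tau+ta)=\mathbf H(\tau)+tB$ with
$B=\lambda\sum a_y\pi_y\otimes e_ye_y^*$. Moreover
$\mathbf f=B^{1/2}\mathbf f'$, where
$|\mathbf f'|^2=\sum_{f(y)\ne0}|f(y)|^2/(\lambda a_y)=|f|_{4/3}^2/\lambda$.
Applying \eq{eq:specavg} on each line parallel to $a$, we bound the integral by
$\lambda^{-1}|I|\,|f|_{4/3}^2$ times
\begin{equation*}
  \int_{a^\perp}\sup_t\mathsf P(\tau+ta)\,\di\tau
  \ \le \ \frac12\int|a\cdot\nabla\mathsf P|
  \ \le \ \frac12\Big(\int_0^m\frac{(\mathsf p')^2}{\mathsf p}\Big)^{1/2}
  \ = \ \frac\pi m \; .
\end{equation*}
The second inequality holds because the variables
$(\mathsf p'/\mathsf p)(\tau_y)$ are independent and centered under
$\mathsf P$.
\end{proof}

\subsection{Null ensembles}

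For the rest of this section, $v=(v_y)$ is obtained from independent variables
of density $\rho_1$ by normalizing to mean $0$ and variance $1$. Thus
$|v_y|\le v_*$ for a constant $v_*$. The next definition keeps the two
properties of eigenvectors at a fixed energy that we need.

A \emph{null ensemble} on a finite set $\Lambda$ consists of a Hermitian matrix
$A$ on $\C^\Lambda$ and a finite Borel measure $\nu$ on pairs
$(v,\phi)\in[-v_*,v_*]^\Lambda\times\C^\Lambda$ such that:
\begin{enumerate}
\item[(N1)] $(A+v)\phi=0$ for $\nu$-almost every $(v,\phi)$.
\item[(N2)] If $Y\subset\Lambda$, $f$ is supported in $Y$, and $\Theta\ge0$ is
a Borel function of $v_{\Lambda\setminus Y}$, then
$\int\Theta\,|\ip{f}{\phi}|^2\,\di\nu\le|f|_{4/3}^2\,\E\Theta$.
\end{enumerate}
Here and below, $\E$ and $\Pr$ refer to the product law of $v$, never to $\nu$.
Let $Z(n)$ be the least $Z\ge1$ such that every null ensemble with
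$|\Lambda|\le n$ satisfies
\begin{equation}\label{eq:key}
  \int\ip{\phi}{(w-\Pi^{-1})\phi}\,\di\nu \ \le \ Z\,|w|^2
\end{equation}
for all matrices $\Pi>0$ and all $w\in\R^\Lambda$ with $\Pi_{yy}\le w_y$ for
every $y$.

We have $\Pi\le\tr\Pi\le\sqrt n\,|w|$, so the left side is nonpositive unless
$|w|^2>n^{-1/2}$. By (N2) it is also at most $\sum w_y\le\sqrt n\,|w|$. Hence
$Z(n)\le n$ for $n\ge1$. The core of this paper is the following improvement.

\begin{prop}\label{prop:Z}
For all $n\ge1$ we have $Z(n)\le\LL(1/n)^C$.
\end{prop}

We prepare the proof with two lemmas.

\begin{lem}\label{lem:basic}
Let $(A,\nu)$ be a null ensemble on $\Lambda$.
\begin{enumerate}
\item[(a)] Suppose \eq{eq:key} holds with constant $Z$ for all null ensembles
on $Y\subset\Lambda$. Let $w\in\R^Y$, let $\Pi>0$ be a matrix on $\C^Y$
depending measurably on $v_{\Lambda\setminus Y}$, and let $\mathcal G$ be the
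event that $\Pi_{yy}\le w_y$ for all $y\in Y$. Then
\begin{equation*}
  \int_{\mathcal G}\ip{\phi_Y}{(w-\Pi^{-1})\phi_Y}_+\,\di\nu \ \le \ Z|w|^2 \; .
\end{equation*}
\item[(b)] Suppose that $\Phi(v)$, as a function of $v_y$, is the norm of a
matrix polynomial of degree at most two. Then for $t>0$ and $q\ge1$,
\begin{equation*}
  \int_{\{\Phi>t\}}|\phi(y)|^2\,\di\nu \ \le \ (C/t)^q\,\E\Phi^q \; .
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Restrict $\nu$ to $\{\phi_Y\ne0\}$. By (N2), its marginal in
$s=v_{\Lambda\setminus Y}$ is then absolutely continuous with respect to the
product law. Disintegrating against that law gives finite measures $\nu_s$ on
pairs $(v_Y,\phi_Y)$. For almost every $s$ the block of $A+v$ on
$\Lambda\setminus Y$ is invertible, its determinant being a nonzero polynomial
in $s$. So $\nu_s$ obeys (N1) with a Schur complement in place of $A$. It also
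obeys (N2) for almost every $s$: multiply $\Theta$ by an arbitrary nonnegative
function of $s$, and note that it suffices to test countably many $f$ and
continuous $\Theta$. The restriction of a null ensemble to a Borel set is a
null ensemble. Apply \eq{eq:key} to $\nu_s$ restricted to the set where the
integrand is positive, and integrate over $s$.

(b) On scalar quadratic polynomials, the supremum over $[-v_*,v_*]$ is
equivalent to the $L^1$ norm for the law of $v_y$. Testing with linear
functionals gives $\sup_{v_y}\Phi\le C\,\E_{v_y}\Phi$. Now use (N2) with
$Y=\{y\}$ and $\Theta=(\sup_{v_y}\Phi/t)^q$.
\end{proof}

From now on $|\Lambda|\le n$ with $n\ge3$, and
\begin{equation*}
  L=\log n \; ,\qquad q=20L \; .
\end{equation*}
The second lemma is a lower bound on scattering by $v$. It holds simultaneously
for all vectors in a thin ellipsoid, and so applies to null vectors.

\begin{lem}\label{lem:scatter}
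There is $C_1$ with the following property. Let $Q>0$ with $Q_{yy}\le w_y$, let
$F\ne0$ be a matrix on $\C^\Lambda$, and put $b_y=|F\delta_y|^2$ and
$a=C_1L^4\norm{Fw^{1/2}}^2$. Then in any null ensemble
\begin{equation*}
  \ip{\phi}{b\,\phi} \ \le \ 2|Fv\phi|^2+a\ip{\phi}{Q^{-1}\phi}
\end{equation*}
outside an event $\mathcal B$ with
$\int_{\mathcal B}|\phi(y)|^2\,\di\nu\le n^{-20}$ for every $y$.
\end{lem}

\begin{proof}
Let $T=(b+aQ^{-1})^{-1/2}$ and $\vartheta=1/(C_1L^4)\le1$. Then
\begin{equation*}
  TbT\le1 \; ,\qquad (T^2)_{yy}\le w_y/a \; ,\qquad
  FwF^*/a\le\vartheta \; ,\qquad b_yw_y/a\le\vartheta \; .
\end{equation*}
The claimed inequality holds for all $\phi$ whenever
$\Phi=\norm{T(vF^*Fv-b)T}\le\frac12$. By Lemma \ref{lem:basic}(b), it suffices
to prove $\norm{\Phi}_{L^q}\le Cq^2\sqrt\vartheta$ and to take $C_1$ large.

Expand $vF^*Fv=\sum_{x,y}v_xv_y\pi_xF^*F\pi_y$. The terms $x=y$ contribute
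$\sum(v_y^2-1)b_yT\pi_yT$. Since $\sum(b_yT\pi_yT)^2\le\vartheta\,TbT$, this
has $L^q$ norm at most $Cq\sqrt\vartheta$ by \eq{eq:Khin}.

The terms $x\ne y$ contribute at most $4\norm{X^*FvT}_{L^q}$, where $X=Fv'T$
and $v'$ is an independent copy of $v$. This is the usual decoupling. The sum
over $x\ne y$ is four times the average, over subsets $U$, of the sum over
$x\in U$, $y\notin U$; and the latter has the law of a conditional expectation
of $X^*FvT$. Now fix $v'$ and apply \eq{eq:Khin} with $B_y=X^*F\pi_yT$. Writing
$e_y=F\delta_y/\sqrt{b_y}$ when $b_y\ne0$, we have
\begin{equation*}
  \sum_yB_yB_y^*\le\vartheta\norm{X}^2 \; ,\qquad
  \sum_yB_y^*B_y=\sum_yb_y|X^*e_y|^2\,T\pi_yT\le\max_y|X^*e_y|^2 \; .
\end{equation*}
By \eq{eq:Khin} again, $\norm{X}_{L^q}\le Cq$. For a unit vector $e$, the
vector $X^*e=\sum_xv'_x(F^*e)(x)\,T\delta_x$ has $L^q$ norm at most
$Cq\sqrt\vartheta$. The maximum over $y$ costs a factor $n^{1/q}\le\e$, and the
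bound follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Z}}

We shall show that there is $n_0$ such that, for $n\ge n_0$ and every power of
two $K\ge L$,
\begin{equation}\label{eq:recursion}
  Z(n) \ \le \ \max\{2K^{16},\ 8L^9Z(n/K)\} \; .
\end{equation}
Iterating with $K$ fixed gives
$Z(n)\le(8L^9)^{1+L/\log K}\max\{2K^{16},n_0\}$. The choice
$\log K\approx\sqrt{L\log L}$ then proves the proposition.

To prove \eq{eq:recursion}, put $Z=Z(n)/2$ and assume $Z>K^{16}$. In particular
$K^{16}<n$. Throughout, $n_0$ is taken large enough for positive powers of $L$
to dominate constants.

\step{Step 1: A minimal counterexample.}
Among all $(\Lambda,A,\nu,\Pi,w)$ with $|\Lambda|\le n$ which violate
\eq{eq:key} with constant $Z$, choose one with $|\Lambda|$ minimal. Let
\begin{equation*}
  D=\int\phi\phi^*\,\di\nu \; ,\qquad r=|w|^2>n^{-1/2} \; ,
\end{equation*}
so that $\tr D(w-\Pi^{-1})>Zr$. For any $y$, minimality, \eq{eq:compress} and
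Lemma \ref{lem:basic}(a) with $Y=\Lambda\setminus\{y\}$ give
\begin{equation*}
  \tr D(w-\Pi^{-1})-w_yD_{yy} \ \le \ Z(r-w_y^2) \; .
\end{equation*}
(This is trivial if $Y$ is empty.) Therefore, using (N2) as well,
\begin{equation}\label{eq:lower}
  Zw_y \ \le \ D_{yy} \ \le \ 1 \qquad\text{for all }y \; .
\end{equation}
The definition of $Z(n)$, applied to $(\Pi,2w)$, gives
$\tr D(2w-\Pi^{-1})\le8Zr$. Hence
\begin{equation*}
  \tr D\Pi^{-1} \ \le \ \tr Dw \ \le \ 8Zr \; .
\end{equation*}

\step{Step 2: An ellipsoid of spread out vectors.}
Let $\kappa=2Z^{-1/3}$, and note that $K^5\kappa\le2L^{-1/3}$ is small. We
construct $Q>0$ with
\begin{equation}\label{eq:Q}
  Q_{yy}\le w_y \; ,\quad Q\le w^{-1} \; ,\quad
  \ip{f}{Qf}\le\kappa|f|_{4/3}^2 \; ,\quad \tr DQ^{-1}\le25Zr \; .
\end{equation}

Let $\vartheta=Z^{-2/3}$. Define $\Pi_1\le\Pi$ by
$w^{1/2}\Pi_1w^{1/2}=\min(w^{1/2}\Pi w^{1/2},\vartheta)$, in the sense of the
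functional calculus, and put $\Pi_2=\Pi_1+D/(Z\vartheta)$. If
$\psi=\Pi_1^{1/2}e$ with $|e|=1$, then $|\psi(y)|^2\le w_y$ and
$\ip{\psi}{w\psi}\le\vartheta$, so $|\psi|_4^4\le\vartheta$. By duality and
(N2),
\begin{equation*}
  \ip{f}{\Pi_2f} \ \le \ \big(\sqrt\vartheta+(Z\vartheta)^{-1}\big)|f|_{4/3}^2
  \ = \ \kappa|f|_{4/3}^2 \; .
\end{equation*}
Since $\tr w\Pi\le r$, the matrix $\Pi_1^{-1}-\Pi^{-1}$ has rank at most
$r/\vartheta$. If $\mu_j$ are the eigenvalues of $D^{1/2}\Pi_1^{-1}D^{1/2}$,
interlacing gives
\begin{equation*}
  \tr D\Pi_2^{-1}=\sum_j\frac{\mu_j}{1+\mu_j/(Z\vartheta)}
  \le\sum_j\min(\mu_j,Z\vartheta)\le Zr+\tr D\Pi^{-1}\le9Zr \; .
\end{equation*}
So $Q=(w+\Pi^{-1}+\Pi_2^{-1})^{-1}$ satisfies \eq{eq:Q}. We shall use the
damping
\begin{equation*}
  W \ = \ K^{-1}Q^{-1} \; .
\end{equation*}

\step{Step 3: $A$ has few resonant directions.}
We construct a matrix $\Xi$ with
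\begin{equation}\label{eq:Xi}
  Q\le\Xi\le3KQ \; ,\qquad |\diag\Xi|\le CL\sqrt r \; ,
\end{equation}
such that
\begin{equation}\label{eq:few}
  \Xi^{1/2}(A-\im W)\Xi^{1/2}
  \text{ has at most $k=CL^6r$ singular values below $1$.}
\end{equation}

Put $\hat A=Q^{1/2}AQ^{1/2}$ and $\Omega=Q^{1/2}wQ^{1/2}$, so $\tr\Omega\le r$.
For $0\le j\le\log_2K$ let $c_j=2^j/K$. Let $\mathcal H_0$ be the spectral
subspace $\{|\hat A|\le c_0\}$, and for $j\ge1$ let $\mathcal H_j$ be the
spectral subspace $\{c_{j-1}<|\hat A|\le c_j\}$.

Let $P$ be an orthogonal projection onto a nonzero subspace of $\mathcal H_j$,
and take $F=PQ^{1/2}$ in Lemma \ref{lem:scatter}. By (N1),
\begin{equation*}
  |Fv\phi| \ = \ |P\hat AQ^{-1/2}\phi| \ \le \ c_j|Q^{-1/2}\phi| \; .
\end{equation*}
Integrating the inequality of the lemma outside $\mathcal B$, we get
$\sum_yb_y(D_{yy}-n^{-20})\le25(2c_j^2+a)Zr$. Here $b_y\le w_y\le1$,
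$n^{-19}\le c_j^2Zr$, and $\sum b_yw_y=\tr P\Omega P$. So \eq{eq:lower} yields
\begin{equation}\label{eq:trim}
  \tr P\Omega P \ \le \ C_2\,r\,\big(c_j^2+L^4\norm{P\Omega P}\big)
\end{equation}
with a constant $C_2\ge1$.

Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of the compression of $\Omega$
to $\mathcal H_j$, and $\Sigma_i=\sum_{l\ge i}\mu_l$. By \eq{eq:trim},
$\Sigma_i\le C_2r(c_j^2+L^4\mu_i)$. If $\Sigma_i>2C_2rc_j^2$, then
$\mu_i\ge\Sigma_i/m$ with $m=2C_2rL^4$. This forces $m\ge1$ and
$\Sigma_{i+1}\le\e^{-1/m}\Sigma_i$. As $\Sigma_1\le r$ and $c_j\ge1/K$, it can
happen for at most $Cm\log K\le CL^5r$ indices. Discarding the corresponding
eigenvectors leaves a projection $P_j$, onto a subspace of codimension at most
$CL^5r$ in $\mathcal H_j$, with $\tr P_j\Omega\le2C_2rc_j^2$. Define
\begin{equation*}
  \hat\Xi=1+\sum_j\frac2{c_j}P_j \; ,\qquad \Xi=Q^{1/2}\hat\Xi Q^{1/2} \; .
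\end{equation*}
The diagonal $b$ of $Q^{1/2}P_jQ^{1/2}$ obeys
$|b|^2\le\sum b_yw_y\le2C_2rc_j^2$. There are at most $CL$ values of $j$, so
\eq{eq:Xi} holds.

The matrix $(\hat A-\im/K)^{-1}$ preserves each $\mathcal H_j$ and has norm at
most $2/c_j$ there. On the orthogonal complement of their sum it has norm at
most $1$. Compressing its block on $\mathcal H_j$ by $P_j$, for every $j$,
changes it by rank at most $CL^6r$. Thus
$\hat\Xi^{-1/2}(\hat A-\im/K)^{-1}\hat\Xi^{-1/2}$ is a contraction plus a
matrix of rank at most $CL^6r$. It is conjugate to the inverse of the matrix in
\eq{eq:few} by the unitary $\Xi^{-1/2}Q^{1/2}\hat\Xi^{1/2}$. This proves
\eq{eq:few}.

\step{Step 4: The self-consistent equation.}
For $0\le t\le\frac14$ let
\begin{equation*}
  G^t(v)=(A+v-\im W-\im t\,\Xi^{-1})^{-1} \; .
\end{equation*}
We show that there is a deterministic vector $u^t$ with
\begin{equation}\label{eq:local}
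  |u^t|\le CL^3\sqrt r \; ,\qquad
  \Pr\big(|G^t_{yy}|>u^t_y\big)\le n^{-30}\quad\text{for all }y \; .
\end{equation}
We drop the index $t$ and put
\begin{equation*}
  \theta_y=\E G_{yy} \; ,\quad u_y=|\theta_y|+w_y \; ,\quad
  M=(A-\theta-\im W-\im t\,\Xi^{-1})^{-1} \; .
\end{equation*}
Since $\Im\theta\ge0$, each of the matrices $X=G,G^*,M,M^*$ has the form
$KQ^{1/2}UQ^{1/2}$ with $\norm U\le1$. By \eq{eq:Q},
\begin{equation}\label{eq:apriori}
  |X_{yy}|\le K\min(w_y,\kappa) \; ,\quad
  |w^{1/2}X\delta_y|^2\le K^2w_y \; ,\quad
  |X\delta_y|_4^2\le K^2\kappa w_y \; .
\end{equation}

Changing $v_z$ by $s$, with $|s|\le2v_*$, changes $G_{yy}$ by
$-sG_{yz}G_{zy}/(1+sG_{zz})$, and $|sG_{zz}|\le\frac12$. The squares of the
largest such changes, summed over $z$, are at most
$C|G^*\delta_y|_4^2|G\delta_y|_4^2\le C(K^2\kappa w_y)^2$. Apply \eq{eq:BLM} to
the real and imaginary parts of $\pm G_{yy}$. Since $K^2\kappa\le L^{-3}$, we
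obtain the probability bound in \eq{eq:local}, and also
\begin{equation}\label{eq:var}
  \norm{G_{yy}-\theta_y}_{L^2} \ \le \ CK^2\kappa w_y \; .
\end{equation}

Let $G^{(y)}$ be $G$ evaluated at $v_y=0$. It is independent of $v_y$, and
$G_{yx}=G^{(y)}_{yx}/(1+v_yG^{(y)}_{yy})$. Expanding in $v_y$ and then
returning to $G$ gives
\begin{equation*}
  \E\,v_yG_{yx} \ = \ -\E\,G_{yy}G_{yx}+O\big(\E|G_{yy}|^2|G_{yx}|\big) \; .
\end{equation*}
With eqs.~(\ref{eq:apriori}) and (\ref{eq:var}) this shows
$|\E(v_y+\theta_y)G_{yx}|\le CK^2\kappa w_y\norm{G_{yx}}_{L^2}$. Since
$M-G=M(v+\theta)G$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sce}
  |M_{xx}-\theta_x|\le CK^2\kappa\sum_y|M_{xy}|\,w_y\norm{G_{yx}}_{L^2}
  \le CK^4\kappa w_x\le w_x/K \; .
\end{equation}

Let $m_y=\Im\theta_y+w_y/K$. As $W\ge w/K$, the Ward identity shows that
$\Im M\ge MmM^*$ and $\Im M\ge M^*mM$. By \eq{eq:sce}, $\Im M_{xx}\le m_x$.
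Thus $\sum_y|M_{xy}|^2m_y\le m_x$ and $\sum_y|M_{yx}|^2m_y\le m_x$. By Schur's
test the matrix $(|M_{xy}|^2)$ has norm at most one, whence
\begin{equation}\label{eq:HS}
  \norm{u^{1/2}Mu^{1/2}}_{\mathrm{HS}} \ \le \ |u| \; .
\end{equation}

Let $\tau=\tr u\,\Xi\le CL\sqrt r\,|u|$. The matrix $\Xi^{1/2}\theta\,\Xi^{1/2}$
has trace norm at most $\tau$, so at most $4\tau$ of its singular values exceed
$\frac14$. By \eq{eq:few} and $t\le\frac14$, the matrix
$\Xi^{1/2}M^{-1}\Xi^{1/2}$ has at most $k+4\tau$ singular values below
$\frac12$. Hence, up to a matrix of rank at most $k+4\tau$, $M$ equals
$\Xi^{1/2}U\Xi^{1/2}$ with $\norm U\le2$. It follows that the singular values
of $u^{1/2}Mu^{1/2}$ with index above $k+4\tau$ sum to at most $2\tau$. We
bound the others by \eq{eq:HS}. Using \eq{eq:sce} once more,
\begin{equation*}
  |u|^2-2\sqrt r\,|u|\le\sum_yu_y|M_{yy}|
  \le\norm{u^{1/2}Mu^{1/2}}_{\mathrm{tr}}\le\sqrt{k+4\tau}\,|u|+2\tau \; .
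\end{equation*}
So $|u|\le(k+CL\sqrt r\,|u|)^{1/2}+CL\sqrt r$, which gives
$|u|\le CL^3\sqrt r$.

\step{Step 5: An ellipsoid for the next scale.}
Let $\mathcal T=\{0\}\cup\{\frac14,\frac18,\dots,\frac1{4K}\}$ and
\begin{equation*}
  \Pi'(v) \ = \ \Xi+\sum_{t\in\mathcal T}\Im G^t(v) \ \le \ CLK\,Q \; .
\end{equation*}
We claim that for every $v$,
\begin{equation}\label{eq:dom}
  \norm{\Pi'^{-1/2}G^0W^{1/2}}\le1 \; ,\qquad
  \norm{\Pi'^{-1/2}G^0\Pi'^{-1/2}}\le10 \; .
\end{equation}
The first bound holds because $G^0W(G^0)^*=\Im G^0\le\Pi'$. For the second, let
$X_t=\Xi^{-1/2}G^t\Xi^{-1/2}$ and $X=X_0$. Then $\norm X\le K$ and
$X_t=(X^{-1}-\im t)^{-1}$, so
\begin{equation*}
  \Im X_t \ \ge \ tX_t^*X_t \ \ge \ \tfrac t2\big((X^*X)^{-1}+t^2\big)^{-1} \; .
\end{equation*}
For $s\in[1,K]$ there is $t\in\mathcal T$ with $ts\in[\frac14,\frac12]$, and
then $\frac t2(s^{-2}+t^2)^{-1}\ge s/10$. Hence
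$(X^*X)^{1/2}\le10\,(1+\sum_t\Im X_t)$. The same holds for $(XX^*)^{1/2}$, and
the polar decomposition of $X$ gives \eq{eq:dom}.

Put $\bar u=\diag\Xi+\sum_{t\in\mathcal T}u^t$ and
$S=\{y:\bar u_y\le L^5w_y\}$. By eqs.~(\ref{eq:Xi}) and (\ref{eq:local}) we
have $|\bar u|\le CL^4\sqrt r$, and so
\begin{equation}\label{eq:S}
  \sum_{y\in S}w_y^2\ge\frac r2 \; ,\qquad
  \Pr\big(\Pi'_{yy}>L^5w_y\text{ for some }y\in S\big)\le n^{-20} \; .
\end{equation}

\step{Step 6: Dilution.}
Let $Y\subset S$ contain each site independently with probability
$p=1/(KL^8)$, and let $\chi$ be its indicator. Let $\hat v$ be an independent
copy of $v$, and put
\begin{equation*}
  v'=(1-\chi)v+\chi\hat v \; ,\qquad v''=\chi v+(1-\chi)\hat v \; .
\end{equation*}
Under the product law, $v'$, $v''$ and $\chi$ are independent, $v'$ and $v''$
have the law of $v$, and $v'-v=\chi(v'-v'')$. From now on $\Pi'$ and $G^0$ are
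evaluated at $v'$. Given $\chi$ and $\hat v$, they depend only on
$v_{\Lambda\setminus Y}$. Let $\mathcal G$ be the event that
$\Pi'_{yy}\le L^5w_y$ on $S$, and
\begin{equation*}
  \Phi \ = \ \1_{\mathcal G}\,\norm{\Pi'^{1/2}(v'-v)\Pi'^{1/2}} \; .
\end{equation*}

Given $v'$, the matrix in this norm is a sum of independent terms with mean
$p\,\Pi'^{1/2}\1_Sv'\Pi'^{1/2}$. The mean has norm at most
$CpLK\norm{Q^{1/2}\1_Sv'Q^{1/2}}$. By eqs.~(\ref{eq:Khin}) and (\ref{eq:Q}),
the $L^q$ norm of this is at most $CpL^2K=CL^{-6}$. On $\mathcal G$ the
centered terms satisfy the hypotheses of \eq{eq:Bern} with
\begin{equation*}
  \sigma^2\le CpL^5\norm{\Pi'^{1/2}w\Pi'^{1/2}}\le CL^{-2} \; ,\qquad
  R\le CL^5/Z\le CL^{-11} \; ,
\end{equation*}
where we used \eq{eq:lower}. Thus $\norm{\Phi}_{L^q}\le CL^{-1/2}$. Also
$\Pr(|Y|>n/K)\le(\e pK)^{n/K}\le n^{-20}$. Let
\begin{equation*}
  \mathcal B=\mathcal G^c\cup\{|Y|>n/K\}\cup\{\Phi>1/20\} \; .
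\end{equation*}
Fix $\chi$, $\hat v$ and $y\in Y$. The first two events do not involve $v_y$,
and $\Phi$ is the norm of an affine function of $v_y$. So (N2), Lemma
\ref{lem:basic}(b) and \eq{eq:S} give
\begin{equation}\label{eq:bad}
  \E_{\chi,\hat v}\,\chi_y\int_{\mathcal B}|\phi(y)|^2\,\di\nu
  \ \le \ 3n^{-20} \; .
\end{equation}

By (N1), $\phi=G^0(v'-v)\phi-\im G^0W\phi$. Outside $\mathcal B$, \eq{eq:dom}
therefore gives
$|\Pi'^{-1/2}\phi|\le\frac12|\Pi'^{-1/2}\phi|+|W^{1/2}\phi|$. With
\eq{eq:compress},
\begin{equation*}
  \ip{\phi_Y}{(\Pi'_{YY})^{-1}\phi_Y} \ \le \ 4\ip{\phi}{W\phi} \; .
\end{equation*}
If $|Y|\le n/K$, Lemma \ref{lem:basic}(a) with the matrix $\Pi'_{YY}$ and the
weight $L^9w_Y$ now yields
\begin{equation*}
  L^9\sum_y\chi_yw_y\int_{\mathcal B^c}|\phi(y)|^2\,\di\nu-4\tr DW
  \ \le \ Z(n/K)\,L^{18}\sum_y\chi_yw_y^2 \; .
\end{equation*}
If $|Y|>n/K$ this is trivially true. Average over $\chi$ and $\hat v$, using
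eqs.~(\ref{eq:lower}), (\ref{eq:S}), (\ref{eq:bad}) and
$\tr DW\le25Zr/K=25L^8pZr$. The result is
\begin{equation*}
  L^9\big(\tfrac12pZr-3n^{-19}\big)-100L^8pZr \ \le \ L^{18}pr\,Z(n/K) \; .
\end{equation*}
Since $pZr\ge n^{-1/2}$, the left side is at least $\frac14L^9pZr$. So
$Z\le4L^9Z(n/K)$, which proves \eq{eq:recursion}. \qed

\subsection{Return to eigenvectors}

\begin{prop}\label{prop:eig}
Let $H$ be as in Lemma \ref{lem:avg}, with $|Y|\le n$, and let $(E_j,\phi_j)$
be a measurable orthonormal eigensystem of $H$. If $\Pi>0$ is a matrix on
$\C^Y$ with $\Pi_{yy}\le w_y$, then for every interval $I$,
\begin{equation*}
  \E\sum_{E_j\in I}\ip{\phi_{j,Y}}{(w-\Pi^{-1})\phi_{j,Y}}_+
  \ \le \ C_0\lambda^{-1}|I|\,Z(n)\,|w|^2 \; .
\end{equation*}
\end{prop}

\begin{proof}
Let $\mathfrak m$ be the expected counting measure of the triples
$(E_j,v,\phi_{j,Y})$ with $\phi_{j,Y}\ne0$, where $v$ is the normalized
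potential on $Y$. Let $f$ and $\Theta$ be as in (N2). Lemma \ref{lem:avg},
applied conditionally on the arguments of $\Theta$, gives for every interval
$I'$
\begin{equation*}
  \int\1_{I'}(E)\,\Theta\,|\ip f\phi|^2\,\di\mathfrak m
  \ \le \ C_0\lambda^{-1}|I'|\,|f|_{4/3}^2\,\E\Theta \; .
\end{equation*}
So the energy marginal of $\mathfrak m$ is absolutely continuous, and we may
write $\mathfrak m=\int\mathfrak m_E\,\di E$. As in Lemma \ref{lem:basic}(a),
$\lambda\mathfrak m_E/C_0$ obeys (N2) for almost every $E$. Except for finitely
many $E$, the deterministic block of $H-E$ outside $Y$ is invertible. The Schur
complement of $H-E$ on $Y$ is then a constant multiple of $A_E+v$, with $A_E$
Hermitian and deterministic, which gives (N1). Apply \eq{eq:key} on the set
where its integrand is positive, and integrate over $E\in I$.
\end{proof}

\section{Proofs}

We first prove Theorem \ref{thm:dos}, and then deduce Theorem \ref{thm:alpha},
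which contains Theorem \ref{thm:main} and Corollary \ref{cor}. By
\eq{eq:Wegner} we may assume throughout that $\lambda$ is small. Constants may
now depend on $\eps$.

\subsection{Proof of Theorem \ref{thm:dos}}

The second inequality of the theorem holds because $g(E,\eta)$ decreases in
$\eta$. For the first, write $\eta_0=\eta_\lambda(E)$ and
$s_0=\lambda/(\eta_0\log^4(1/\lambda))$. We prove, without using \eq{eq:tail},
that for $I\subset[E-\eta_0,E+\eta_0]$
\begin{equation}\label{eq:toprove}
\begin{gathered}
  N_\lambda(I) \ \le \ \LL(\lambda)^C\frac{\eta_0}{\lambda^2}|I|+C\Delta \; ,\\
  \Delta \ = \ \min\Big\{\frac{|I|}{\lambda}\sup_{|s|>s_0}s^2\rho(s),\
  \int_{|s|>s_0}s^2\rho(s)\,\di s\Big\} \; .
\end{gathered}
\end{equation}
Under \eq{eq:tail} we have $\Delta\le C|I|/(\lambda s_0)$, and the theorem
follows.

Let $\ell=\lceil\lambda^{-5/\gamma}\rceil$, $n=\ell^d$, $L=\log n$, $q=20L$ and
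$\eta=L^4\eta_0$. If $\eta>\lambda$, then \eq{eq:toprove} follows from
\eq{eq:Wegner}, so assume $\eta\le\lambda$. Put $h=|H_o-E|+\eta$. The diagonal
entries of $h^{-1}$ equal
\begin{equation*}
  g \ = \ g(E,\eta) \ \le \ \eta/(\lambda^2L^4) \; .
\end{equation*}
By Lemma \ref{lem:avg} we may attach marks $\zeta(y)\in\{0,1\}$ to the sites so
that the pairs $(\omega(y),\zeta(y))$ are i.i.d., $\Pr(\zeta(y)=1)=p_0$, and
$\omega(y)$ has density $\rho_1$ given $\zeta(y)=1$.

Fix a cube $\Lambda$ of side $\ell$. For a function $\xi$ supported in
$\Lambda$, write $[\xi]=\norm{h^{-1/2}\xi h^{-1/2}}$. This is the norm of a
matrix on the $n$-dimensional space $h^{-1/2}\ell^2(\Lambda)$. Suppose the
$\xi(y)$ are i.i.d., with $|\xi(y)|\le R$, mean $m$ and second moment
$\sigma^2$. Then \eq{eq:Bern} and $\sqrt{g/\eta}\le1/(\lambda L^2)$ give
\begin{equation*}
  \norm{[\xi]}_{L^q} \ \le \ \frac{|m|}{\eta}+\frac{C\sigma}{\lambda L^{3/2}}
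  +\frac{CR\eta}{\lambda^2L^3} \; .
\end{equation*}
A change of $\xi$ at one site alters $[\xi]$ by at most $2Rg$. Let
$s_1=L\lambda/\eta\ge s_0$, and consider on $\Lambda$ the functions
\begin{equation*}
  \xi_1=\lambda\omega\1_{\{|\omega|\le s_1\}} \; ,\qquad
  \xi_2=\1_{\{|\omega|>s_1\}} \; ,\qquad \xi_3=\zeta-p_0 \; .
\end{equation*}
For these, $(|m|,\sigma,R)$ is bounded by a constant times
$(\lambda/s_1,\lambda,\lambda s_1)$, $(s_1^{-2},s_1^{-1},1)$ and $(0,1,1)$
respectively. So the three $L^q$ norms are at most $C/L$,
$C\eta/(\lambda^2L^2)$ and $C/(\eta L^{3/2})$. Let $\mathcal G$ be the event
\begin{equation}\label{eq:good}
  [\xi_1]\le\tfrac12 \; ,\qquad [\xi_2]\le\eta/\lambda^2 \; ,\qquad
  [\xi_3]\le1/(L\eta) \; .
\end{equation}
By Markov's inequality, for each $y$ the probability that \eq{eq:good} fails
for \emph{some} value of $(\omega(y),\zeta(y))$ is at most $3n^{-20}$.

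Let $B\supset\Lambda$ be a large cube, and let $(E_j,\phi_j)$ be an orthonormal
eigensystem for the restriction of $H_\omega$ to $B$. Extend the $\phi_j$ by
zero and put $\psi_j=\1_\Lambda\phi_j$. Averaging over one $\omega(y)$ at a
time with \eq{eq:specavg}, we get
\begin{equation}\label{eq:errors}
  \E\,\1_{\mathcal G^c}\sum_{E_j\in I}|\psi_j|^2
  \le\frac{Cn^{-19}|I|}{\lambda}\le|I| \; ,\qquad
  \E\sum_{E_j\in I}|\xi_2V_\omega\psi_j|^2\le n\Delta \; .
\end{equation}
For the second entry of the minimum in $\Delta$ we used
$\sum_j|\phi_j(y)|^2=1$ instead.

Now suppose $\mathcal G$ occurs and $E_j\in I$. In $\ell^2(\Z^d)$ we have
\begin{equation*}
  (H_o-E)\psi_j=(E_j-E)\psi_j-\xi_1\psi_j-\lambda\xi_2V_\omega\psi_j+b_j \; ,
  \qquad b_j=(H_o\1_\Lambda-\1_\Lambda H_o)\phi_j \; .
\end{equation*}
Since $|h^{1/2}\psi_j|\le|h^{-1/2}(H_o-E)\psi_j|+\sqrt\eta\,|\psi_j|$ and
$\norm{h^{-1/2}\xi_2}^2=[\xi_2]$, \eq{eq:good} implies
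\begin{equation*}
  |h^{1/2}\psi_j| \ \le \ \tfrac12|h^{1/2}\psi_j|
  +\sqrt\eta\,\big(2|\psi_j|+|\xi_2V_\omega\psi_j|+|b_j|/\eta\big) \; .
\end{equation*}
Hence
\begin{equation}\label{eq:shell}
  \ip{\psi_j}{h\psi_j}\le24\eta\,(|\psi_j|^2+e_j) \; ,\qquad
  e_j=|\xi_2V_\omega\psi_j|^2+|b_j|^2/\eta^2 \; .
\end{equation}
Let $Y=\{y\in\Lambda:\zeta(y)=1\}$. By \eq{eq:shell} and the bound on
$[\xi_3]$,
\begin{equation*}
  |\phi_{j,Y}|^2 \ \ge \ p_0|\psi_j|^2-\frac{24}L(|\psi_j|^2+e_j) \; .
\end{equation*}
Take $\Pi=\lambda(h^{-1})_{YY}$ and the constant weight
$w_y=26\eta/(p_0\lambda)$, so that $\Pi_{yy}=\lambda g\le w_y$. By
eqs.~(\ref{eq:compress}) and (\ref{eq:shell}), for small $\lambda$,
\begin{equation*}
  \ip{\phi_{j,Y}}{(w-\Pi^{-1})\phi_{j,Y}} \ \ge \
  \frac\eta\lambda\big(|\psi_j|^2-25e_j\big) \; .
\end{equation*}
Apply Proposition \ref{prop:eig} conditionally on the marks and on the
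potential outside $Y$. Together with \eq{eq:errors}, it gives
\begin{equation}\label{eq:cube}
  \E\sum_{E_j\in I}|\1_\Lambda\phi_j|^2 \ \le \
  CnZ(n)\frac{\eta}{\lambda^2}|I|+25n\Delta
  +\frac{25}{\eta^2}\,\E\sum_{E_j\in I}|b_j|^2 \; .
\end{equation}

We sum this over all translates of $\Lambda$ contained in $B$. By Parseval's
identity, the sum of $|b_j|^2$ over all translates in $\Z^d$ equals
\begin{equation*}
  \iint|\eps(\mathbf k)-\eps(\mathbf k')|^2\,
  |\hat\1_\Lambda(\mathbf k-\mathbf k')|^2\,|\hat\phi_j(\mathbf k')|^2\,
  \frac{\di\mathbf k\,\di\mathbf k'}{(2\pi)^{2d}}
  \ \le \ Cn\ell^{-\gamma} \ \le \ Cn\lambda\eta^2 \; .
\end{equation*}
Here we used that $|\hat\1_\Lambda|^2/n$ is the Fej\'er kernel, that
$|\eps(\mathbf k)-\eps(\mathbf k')|^2\le C|\mathbf k-\mathbf k'|^\gamma$, and
that $\eta\ge\lambda^2$. All but $o(|B|)$ sites of $B$ lie in exactly $n$ of
the translates. So $\mathcal N_B=\E\,\#\{j:E_j\in I\}$ satisfies
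\begin{equation*}
  \mathcal N_B-o(|B|) \ \le \
  C|B|\Big(Z(n)\frac{\eta}{\lambda^2}|I|+\Delta\Big)+C\lambda\,\mathcal N_B \; .
\end{equation*}
For small $\lambda$ the last term can be absorbed on the left. As
$B\uparrow\Z^d$ we have $\mathcal N_B/|B|\to N_\lambda(I)$, since the
normalized eigenvalue counting measures converge weakly \cite{PF} and
$N_\lambda$ has no atoms. Finally $L^4Z(n)\le\LL(\lambda)^C$ by Proposition
\ref{prop:Z}. This proves \eq{eq:toprove}. \qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:alpha}}

Let $E$ be a point of order $\alpha$ and $I=[E-\delta,E+\delta]$. We may assume
$\delta\le1$.

Suppose first that $\delta\ge\lambda^{1/2}$. By the Hoffman--Wielandt
inequality, adding the potential in a cube $B$ moves at most
$\lambda^2\delta^{-2}\sum_{x\in B}\omega(x)^2$ of the ordered eigenvalues by
more than $\delta$. Therefore
\begin{equation*}
  N_\lambda(I) \ \le \ N_o(E+3\delta)-N_o(E-3\delta)+C\lambda^2/\delta^2
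  \ \le \ C\delta^\alpha \; ,
\end{equation*}
which gives both (a) and (b).

Now let $\delta\le\lambda^{1/2}$. Cut $I$ into at most $\lambda^{-2}$ intervals
of length at most $\lambda^2$. The function $g(\cdot,\lambda^2)$ varies by at
most a factor $2$ on each of them. For all real $t$,
\begin{equation*}
  \int_I\frac{\di E'}{|t-E'|+\lambda^2} \ \le \
  \frac{C\delta\log(1/\lambda)}{|t-E|+\delta+\lambda^2} \; .
\end{equation*}
A dyadic decomposition around $E$ gives
$g(E,\delta+\lambda^2)\le C\delta^{\alpha-1}\log(1/\lambda)$. Hence
\begin{equation}\label{eq:integral}
  \int_I\big(1+g(E',\lambda^2)\big)\,\di E' \ \le \
  C\delta^\alpha\log^2(1/\lambda) \; .
\end{equation}

In case (a), apply Theorem \ref{thm:dos} at the midpoint of each piece and sum.
By \eq{eq:integral}, $N_\lambda(I)\le\LL(\lambda)^C\delta^\alpha$. Since
$\LL(\lambda)\le\LL(\lambda^{1/2})^C\le\LL(\delta)^C$, this proves (a). Theorem
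\ref{thm:main} is the case $\alpha=1$.

In case (b) we use \eq{eq:toprove} instead. At each midpoint $E'$ we have
$g(E',\eta)\le C\lambda^{\alpha/2}/\eta+\lambda^{-1/2}$. So, for small
$\lambda$, $\eta_\lambda(E')\le\lambda^{1+\alpha/5}$ and
$s_0\ge\lambda^{-\alpha/6}$. As $\rho$ has moments of all orders,
$\Delta\le C_m\lambda^{m+2}$ for every $m$. Summing over the pieces,
\begin{equation*}
  N_\lambda(I) \ \le \ \LL(\delta)^C\delta^\alpha+C_m\lambda^m \; .
\end{equation*}
Given $\beta<\alpha$, choose $m$ with $1-1/m\ge\beta$. If $\delta\ge\lambda^m$,
the last bound is at most $C_\beta\delta^\beta$. If $\delta<\lambda^m$, then
\eq{eq:Wegner} gives $N_\lambda(I)\le C\delta^{1-1/m}$. This proves (b). \qed

\end{document}
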